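# A one-page proof of the Kenyon–Wilson tripartite Pfaffian formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenyon and Wilson proved that the normalized probability of a tripartite pairing in a random grove is a Pfaffian in the entries of the response matrix. We prove this directly from the definitions. A signed count of groves is a harmonic function, and its current at one node gives the row expansion of the Pfaffian. The proof uses no determinant, no matrix-tree theorem and no earlier result on groves. The same function also gives the Kenyon–Wilson tripod formula.

## 1. The theorem

Consider a finite graph embedded in a disc, with conductances $c_e>0$ and a set $N$ of *nodes* on the boundary circle. The other vertices are *interior*. Every connected component is assumed to contain a node. A *grove* is a spanning forest $F$ in which every tree contains a node, and its weight is $w(F)=\prod_{e\in F}c_e$. For a function $f$ on the vertices, put
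$$\Delta f(v)=\sum_{e=vu}c_e\,\bigl(f(u)-f(v)\bigr).$$
Every function on $N$ has a unique *harmonic* extension, meaning one with $\Delta f=0$ at the interior vertices. The *response matrix* $L$ is defined by
$$\Delta f(i)=\sum_{j\in N}L_{ij}f(j)\qquad(i\in N,\ f\text{ harmonic}).\tag{1}$$
It is symmetric and has zero row sums. The sign convention is that of [KW09].

Split $N$ into three circularly contiguous, possibly empty, classes $R,G,B$ (red, green, blue). Order the nodes around the circle so that $R<G<B$. Put $\chi_{ij}=1$ if $i$ and $j$ have different colours, and $\chi_{ij}=0$ otherwise. Let $M$ be the antisymmetric matrix with $M_{ij}=\chi_{ij}L_{ij}$ for $i<j$:
$$M=\begin{bmatrix}0&L_{R,G}&L_{R,B}\\-L_{G,R}&0&L_{G,B}\\-L_{B,R}&-L_{B,G}&0\end{bmatrix}.$$
Write $M_S$ for its principal submatrix on $S\subseteq N$.

The trees of a grove partition the nodes. Let $\mathcal P(S)$ be the set of groves that partition $S$ into pairs, each of two different colours, and leave all other nodes as singletons. Let $Z(S)$ be the total weight of $\mathcal P(S)$.

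**Theorem 1** (Kenyon–Wilson [KW09, Theorem 3.1]). *For every $S\subseteq N$ of even size,*
$$Z(S)=Z(\varnothing)\,\operatorname{Pf}M_S .$$

To compare with the wording of [KW09], take $S=N$. The partition induced by a grove is noncrossing. If $|R|,|G|,|B|$ satisfy the triangle inequality, there is exactly one noncrossing pairing with no pair of equal colours. This is the *tripartite pairing* $\sigma$, which consists of one nest of pairs around each colour change. The theorem then reads
$$\frac{\Pr(\sigma)}{\Pr(1|2|\cdots|n)}=\operatorname{Pf}M .$$
General $S$ gives their extension to singletons in arbitrary positions, including nodes split between two colours.

## 2. Previous proofs and what is new

The two-colour case is due to Curtis, Ingerman and Morrow [CIM] and to Fomin [F]. It is an instance of the following identity [CIM, Lemma 4.1], stated in terms of groves in [KW09, §8]. For distinct nodes $a_1,\dots,a_m,b_1,\dots,b_m$,
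$$\det(L_{a_rb_s})_{r,s=1}^m=\frac1{Z(\varnothing)}\sum_{\pi\in\mathfrak S_m}\operatorname{sgn}(\pi)\,Z[a_1b_{\pi(1)}|\cdots|a_mb_{\pi(m)}].\tag{2}$$
Here $Z[\cdots]$ is the weight of the groves with the indicated pairs and all other nodes singletons. This identity is a form of the all-minors matrix-tree theorem.

I know of three routes to Theorem 1.

1. **Kenyon and Wilson** [KW09] start from their general projection formula for grove probabilities [KW11]. They compute a row of the projection matrix by uncrossing rules and match its signs with those of the Pfaffian.
2. **Panova and Wilson** [PW, §§3.1–3.2] use a sign lemma to expand a Pfaffian as a sum of $\binom{2m}{m}$ determinants. They apply (2) to the determinants and cancel the unwanted pairings.
3. **Kogan** [Ko, Proposition 3.1] expands $\operatorname{Pf}\bigl(L_{ij}\det(u_i,u_j)\bigr)$, for $u_i\in\mathbb C^2$, over noncrossing pairings. He reduces to (2) by multilinearity and uses (2) again to identify the signs. Giving the three colours the vectors $(1,0),(1,1),(0,1)$ yields the tripartite formula.

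The last two are the simplest of these. Both leave all the counting of forests to (2), which they need for arbitrarily interlaced nodes and which already contains the two-colour case.

**What is new** here is the proof. It dispenses with both the identity (2) and the passage from determinants to Pfaffians. It uses only the definition (1), the row expansion of a Pfaffian, and the fact that disjoint trees in a disc do not cross. The only sign argument is that a set of nodes paired among themselves has even size.

Two of the ingredients are classical. For $|S|=2$, the argument is essentially the textbook check that Kirchhoff's spanning-tree formula obeys the current law [B, §II.1]. Verifying the row expansion is a standard way to prove a Pfaffian formula; see for example [St]. The new step, to my knowledge, is the observation that the function $h$ below is harmonic.

## 3. Proof of Theorem 1

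Any four nodes $a<b<c<d$ satisfy
$$\chi_{ab}\chi_{cd}-\chi_{ac}\chi_{bd}+\chi_{ad}\chi_{bc}=0.\tag{3}$$
Indeed, there are only three colours, so two neighbours in the list $a,b,c,d$ have the same colour. The term that pairs them vanishes, and the other two terms cancel.

We use induction on $|S|$, the case $S=\varnothing$ being trivial. Rename the nodes of $S$ as $0,1,\dots,2m-1$ in increasing order. Put $T=S\setminus\{0\}$ and $\varepsilon_j=(-1)^{j-1}\chi_{0j}$ for $j\in T$. Expansion along the first row gives
$$\operatorname{Pf}M_S=\sum_{j\in T}\varepsilon_jL_{0j}\operatorname{Pf}M_{T\setminus j}.$$
So it suffices to prove
$$Z(S)=\sum_{j\in T}\varepsilon_jL_{0j}\,Z(T\setminus j).\tag{4}$$

Write $F_j$ for the tree of a grove $F$ that contains $j$. For each vertex $v$, define
$$h(v)=\sum_{j\in T}\varepsilon_j\sum_{F\in\mathcal P(T\setminus j)}w(F)\,\mathbf 1[v\in F_j].$$
In each term, $j$ is the only node of $F_j$. Hence $h(j)=\varepsilon_jZ(T\setminus j)$ for $j\in T$, and $h$ vanishes at all other nodes. By (1), equation (4) follows from the next claim.

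**Claim.** *The function $h$ is harmonic, and $\Delta h(0)=Z(S)$.*

By the definition of $\Delta$,
$$\Delta h(v)=\sum_{(j,F,e)}\pm\,\varepsilon_j\,w(F\cup e),$$
where $j\in T$, $F\in\mathcal P(T\setminus j)$, and $e$ is an edge at $v$ with exactly one end in $F_j$. Each $H=F\cup e$ is a grove. The sign is $+$ if $e$ leads from $v$ towards $j$ in $H$, and $-$ if it leads away from $j$.

Collect the terms with the same $H$. The edge $e$ joins $F_j$ to a tree with one node or with two, so there are two kinds of $H$. In both, the nodes of $T$ outside the merged tree form two-coloured pairs, and the remaining nodes outside it are singletons.

**(a) The merged tree has two nodes, $j\in T$ and $d\notin T$.** The terms giving $H$ correspond to the edges at $v$ on the path from $j$ to $d$. If $v\notin\{j,d\}$, there are either no such edges or two with opposite signs, so $H$ contributes $0$.

If $v=d=0$, there is exactly one such edge, and $H$ contributes $\varepsilon_jw(H)$. By planarity, the nodes $1,\dots,j-1$ are then paired among themselves. So $j$ is odd and $\varepsilon_j=\chi_{0j}$. The groves of this kind with $d=0$ and $\chi_{0j}=1$ are exactly those of $\mathcal P(S)$. Thus kind (a) contributes $Z(S)$ at node $0$ and nothing at interior vertices.

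**(b) The merged tree has three nodes $i<j<k$, all in $T$.** The paths between these nodes form a Y, with three legs meeting at a centre. One leg may have length zero. The edge $e$ must lie on a leg. Deleting an edge from the leg of $i$ makes $i$ a singleton and leaves the pair $\{j,k\}$, which is allowed exactly when $\chi_{jk}=1$. The other legs behave in the same way. So an edge at $v$ on the leg of $x\in\{i,j,k\}$ contributes $\pm\alpha_xw(H)$, with sign $+$ if it leads from $v$ towards $x$, where
$$\alpha_i=\varepsilon_i\chi_{jk},\qquad \alpha_j=\varepsilon_j\chi_{ik},\qquad \alpha_k=\varepsilon_k\chi_{ij}.$$

By planarity, the nodes of $T$ strictly between $i$ and $j$ are paired among themselves, and so are those strictly between $j$ and $k$. Hence $j-i$ and $k-j$ are odd, and (3) gives
$$\alpha_i+\alpha_j+\alpha_k=(-1)^{i-1}\bigl(\chi_{0i}\chi_{jk}-\chi_{0j}\chi_{ik}+\chi_{0k}\chi_{ij}\bigr)=0.\tag{5}$$

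Now let $v\notin\{i,j,k\}$. If $v$ is off the Y, there are no terms. If $v$ is inside a leg, its two terms cancel. If $v$ is the centre, its three terms cancel by (5). Thus kind (b) contributes nothing at node $0$ or at interior vertices.

This proves the Claim and Theorem 1. $\blacksquare$

## 4. A by-product: the tripod formula

The currents of $h$ at the other nodes give the second grove formula of [KW09]. Let $N=\{1,\dots,n\}$ with $n$ odd. The *tripod partition* $\tau$, when it exists, is the unique noncrossing partition of $N$ into one three-coloured triple and some two-coloured pairs. Let $Z_\tau$ be the weight of its groves, and let $s$ be the sum of the nodes in its triple. In this section, $a,b,c$ range over $R,G,B$ respectively.

**Theorem 2** (Kenyon–Wilson [KW09, Theorem 4.2], in the explicit form derived at the end of their Appendix A).
$$\frac{Z_\tau}{Z(\varnothing)}=(-1)^s\sum_{a,b,c}(-1)^{a+b+c}\,(L_{ab}L_{ac}+L_{ab}L_{bc}+L_{ac}L_{bc})\operatorname{Pf}M_{N\setminus\{a,b,c\}}.$$

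*Proof.* Adjoin an isolated red node $0$ and take the harmonic function $h$ of §3 with $T=N$. Put $p_x=(-1)^{x-1}\operatorname{Pf}M_{N\setminus x}$. By Theorem 1, $h(x)=Z(\varnothing)p_x$ at green and blue nodes, and $h=0$ at red nodes.

Since $0$ is isolated, there are no groves of kind (a). A grove $H$ of kind (b) contributes $-\alpha_xw(H)$ to $\Delta h(x)$ for each $x\in\{i,j,k\}$. This is immediate if the leg of $x$ has positive length, and follows from (5) if $x$ is the centre.

Sum these contributions over the blue nodes.

- If none or all of $i,j,k$ are blue, the sum is $0$.
- If exactly two are blue, they are $j$ and $k$. Then $\alpha_i=0$, so the sum is $0$ by (5).
- If only $k$ is blue, the sum is $(-1)^k\chi_{ij}w(H)$. It is nonzero exactly when $H$ has partition $\tau$. In that case $(-1)^k=-(-1)^s$, because $i+j$ is odd.

Hence $\sum_c\Delta h(c)=-(-1)^sZ_\tau$. Now use (1), and then the symmetry and zero row sums of $L$:
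$$(-1)^s\frac{Z_\tau}{Z(\varnothing)}=-\sum_{c}\sum_{x\in G\cup B}L_{cx}p_x=\sum_{a,c}L_{ac}p_c+\sum_{b,c}L_{bc}p_c-\sum_{b,c}L_{cb}p_b.\tag{6}$$

Let $q_{xyz}$ be the totally antisymmetric array with $q_{xyz}=(-1)^{x+y+z}\operatorname{Pf}M_{N\setminus\{x,y,z\}}$ for $x<y<z$. For $x\ne z$, expansion along row $x$ gives
$$p_z=\sum_yM_{xy}\,q_{xyz}.$$
Substitute this into $\sum_{z\in C}L_{xz}p_z$, where $C$ is a colour class not containing $x$. The terms in which $y$ has the colour of $x$ vanish. The terms with $y\in C$ cancel under $y\leftrightarrow z$. So only the nodes $y$ of the third colour remain, and
$$\sum_cL_{ac}p_c=\sum_{b,c}L_{ab}L_{ac}\,q_{abc},\qquad \sum_cL_{bc}p_c=\sum_{a,c}L_{ab}L_{bc}\,q_{abc},\qquad \sum_bL_{cb}p_b=-\sum_{a,b}L_{ac}L_{bc}\,q_{abc}.$$
Inserting these into (6) proves the theorem. $\blacksquare$

A tripod with a singleton at a colour change reduces to this case as in [KW09, §4.2]. One attaches a pendant node to the singleton and gives the two nodes the two adjacent colours. A formula closely related to (6), written as a single bordered Pfaffian, was obtained by planar duality in [KW17, §2.5].

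## 5. Remarks

1. **Why three colours.** The colouring enters §3 only through (3), which fails for four different colours. The proof works unchanged for any numbers $\chi_{ij}$ ($i<j$) satisfying (3), provided each pairing is weighted by the product of $\chi_{ij}$ over its pairs. For $\chi_{ij}=\det(u_i,u_j)$, equation (3) is the Plücker relation, and we recover [Ko, Proposition 3.1] without using (2).

2. **Formal polynomials.** Kenyon and Wilson also regard the normalized probability as a polynomial in the variables $L_{ij}$, $i<j$. Response matrices of circular planar networks with $n$ nodes fill a set with nonempty interior in $\mathbb R^{\binom n2}$ [CIM]. So Theorem 1 also holds as an identity of polynomials. Their double-dimer determinant [KW09, Theorem 6.1] follows from that identity by a substitution theorem of [KW11]. We do not reprove that separate step.
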